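\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2cm,top=3cm,bottom=2.5cm,right=2.5cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
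\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{convention*}{Convention}
\newtheorem{rem}[thm]{Remark}

\title{Deformations of set-theoretic solutions to the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we determine which linear solutions to the Yang--Baxter equation can be obtained by deforming a finite nondegenerate set-theoretic solution over $\C$. Previously, this was known for racks, which include no involutive solution other than the flip. We attach a finite monomial group to each solution and prove that the formal deformations are classified by the classical $r$-matrices that are invariant under this group. The main step is a computation of the Yang--Baxter cohomology of every biunitary solution. We then list all deformations of indecomposable irretractable solutions: they form finitely many explicit families, all with virtually abelian braid group images. We also prove that an involutive solution has a Hecke deformation if and only if it is $2$-reductive. We close with a comment on diagonal deformations.
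\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a finite-dimensional complex vector space. For an operator $R$ on $V \otimes V$, write $R_i$ for the operator that acts as $R$ on the factors $i,i+1$ of a tensor power of $V$. An invertible $R$ is a \emph{linear solution} to the Yang--Baxter equation if
\begin{equation} \label{eq:YBE}
R_1R_2R_1 = R_2R_1R_2. \tag{YBE}
\end{equation}
A linear solution represents the braid group $\Br_n$ on $V^{\otimes n}$, and such representations are a main source of link invariants \cite{Turaev}. The solutions provided by quantum groups are deformations of the flip $P(v \otimes w) = w \otimes v$.

Drinfeld \cite{Drinfeld} proposed to study solutions of a different origin. A \emph{set-theoretic solution} is a set $X$ with a bijection $r(x,y) = (\lambda_x(y),\rho_y(x))$ of $X \times X$ whose linear extension $R$ satisfies \eqref{eq:YBE} for $V = \C X$. It is \emph{nondegenerate} if all $\lambda_x,\rho_y$ are bijective, and \emph{involutive} if $r^2 = \id$. By now, there is a large supply of such solutions, and the involutive ones have a rich structure theory in terms of cycle sets and braces \cite{ESS,Rump_decomposition,Rump_braces,CO_simple,CO_squarefree,Dietzel}.

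\begin{convention*}
Unless it is called linear, a \emph{solution} is a finite nondegenerate set-theoretic solution. It need not be involutive. We denote it by $X$ and its linear extension by $R$.
\end{convention*}

As Dietzel recalls in \cite{Dietzel}, one purpose of this programme was to find new points from which to deform, in the hope of reaching linear solutions that cannot be reached from the flip.

\begin{defn*}
Two linear solutions $R,R'$ are \emph{conjugate} if $R' = (g \otimes g)^{-1}R(g \otimes g)$ for some $g \in \GL(V)$. A \emph{formal deformation} of $R$ is an $R' \in R + h\End(V^{\otimes 2})[[h]]$ that satisfies \eqref{eq:YBE}. Two formal deformations are \emph{equivalent} if they are conjugate by some $g \in 1 + h\End(V)[[h]]$.
\end{defn*}

The problem of finding the deformations of set-theoretic solutions was also raised by Freyd and Yetter \cite{FY}. To our knowledge, the following results are the closest to an answer:
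\begin{enumerate}
\item \emph{Diagonal} deformations, which only rescale the entries of $R$, are governed by the cohomology theories of Carter, Elhamdadi and Saito \cite{CES} and of Lebed and Vendramin \cite{LV}.
\item Eisermann \cite{Eisermann1,Eisermann2} classified all deformations of \emph{racks}, that is, of solutions with $\lambda_x = \id$ for all $x$. The only involutive solution of this kind is the flip.
\item Involutive solutions are Drinfeld twists of the flip \cite{ESS,EG,Doikou}. Doikou, Ghionis and Vlaar \cite{DGV} studied $q$-analogues obtained by twisting, subject to additional constraints.
\item For involutive solutions, Dietzel \cite{Dietzel} proved that a Lebed--Vendramin $2$-cocycle with coefficients of order coprime to that of the permutation group is cohomologous to a unique equivariant one.
\end{enumerate}

The last result suggests that every deformation might be made equivariant by a change of basis. We prove that this is so, for all solutions and without any diagonal ansatz. It does not follow from (2) and (3), because the twist $J(x \otimes y) = x \otimes \lambda_x(y)$ is not of the form $g \otimes g$ and does not map arbitrary linear solutions to linear solutions.

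We attach to $X$ an explicit algebra $\cB \subseteq \End(V)$ and a finite monomial group $\cH$ that normalizes it. If $X$ is involutive, then $\cB = \End(V)$ and, up to scalars, $\cH$ is generated by the permutation group $\G(X) = \langle \lambda_x : x \in X \rangle$ and the matrices $\diag(\chi(\lambda_x))_{x \in X}$, where $\chi$ is an additive character of the brace $\G(X)$. For $F \in (\cB \otimes \cB)^{\cH}$, we put $R_F = RJ^{-1}FJ$.

\begin{thmA}
Let $X$ be a solution. Every linear solution sufficiently close to $R$ is conjugate to some $R_F$, where $F \in (\cB \otimes \cB)^{\cH}$ is close to $1$ and $PF$ is a linear solution. The equivalence classes of formal deformations of $R$ are in bijection with the solutions to the classical Yang--Baxter equation in $(\cB \otimes \cB)^{\cH}[[h]]$, up to conjugation by $1 + h\cB^{\cH}[[h]]$.
\end{thmA}

If $X$ is involutive, then $R_F$ and $PF$ define isomorphic braid group representations. So, deforming an involutive solution never produces a representation that could not be obtained by deforming the flip. For a general $X$, the same holds on a subgroup of finite index in $\Br_n$.

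When $R$ is the flip, all classical $r$-matrices of $\mathfrak{gl}(V)$ occur in Theorem A, so an explicit list for all $X$ cannot be expected. We do obtain one for indecomposable irretractable solutions. These include all simple involutive solutions whose size is not a prime \cite{CO_simple}.

\begin{thmB}
Let $X$ be indecomposable and irretractable. Up to conjugation, the linear solutions near $R$ are the $R_F$ with $F = \sum_{i,j} q_{ij}\,p_i \otimes p_j$ near $1$, where $p_1,\ldots,p_k \in \cB$ are the projections of one of finitely many systems of imprimitivity of $\cH$ and $(q_{ij})$ is any $\cH$-invariant matrix. All their braid group representations have virtually abelian image.
\end{thmB}

Finally, we decide which involutive solutions have a $q$-analogue.

\begin{thmC}
An involutive solution has a formal deformation with $(R'-e^h)(R'+e^{-h}) = 0$ if and only if $\lambda_{\lambda_z(x)} = \lambda_x$ for all $x,z \in X$. Among the indecomposable involutive solutions, these are only the cyclic ones.
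\end{thmC}

The proofs rest on the observation that nondegeneracy makes $R$ \emph{biunitary}. For an arbitrary biunitary solution, we use partial traces to compute Eisermann's Yang--Baxter cohomology in all degrees, and we deduce a normal form for deformations (Section~\ref{sec:biunitary}). We then make this normal form explicit for set-theoretic solutions and combine it with the quantization theorem of Etingof and Kazhdan, which gives Theorem A (Section~\ref{sec:classification}). Theorems B and C are proven in Sections~\ref{sec:irretractable} and~\ref{sec:hecke}. We close by showing that, unlike racks, irretractable solutions can have deformations that are not equivalent to diagonal ones.

\section{Preliminaries}

In this section, we recall what we need about set-theoretic solutions and classical $r$-matrices.

Let $X$ be a solution. We define $\tau_y(x) = \lambda_y\rho_{\lambda_x^{-1}(y)}(x)$ and $s(x,y) = (y,\tau_y(x))$. Note that $X$ is involutive if and only if all $\tau_y$ are trivial. The \emph{guitar map} is the bijection
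\[
J_n: X^n \to X^n; \quad (y_1,\ldots,y_n) \mapsto (y_1,\lambda_{y_1}(y_2),\ldots,\lambda_{y_1}\cdots\lambda_{y_{n-1}}(y_n)),
\]
and we write $J = J_2$. Furthermore, let $A$ be the group with generators $x \in X$ and relations $x + y = y + \tau_y(x)$. We write it additively although it need not be abelian. It is the additive group of the structure skew brace of $X$. The following facts are standard.

\begin{pro}[\cite{Soloviev,LYZ,LV,GV}] \label{pro:standard}
Let $X$ be a solution.
\begin{enumerate}
\item The maps $\tau_y$ are bijective, and $\lambda_z\tau_y = \tau_{\lambda_z(y)}\lambda_z$ and $\tau_z\tau_y = \tau_{\tau_z(y)}\tau_z$ for $y,z \in X$.
\item We have $J_nr_i = s_iJ_n$ for $1 \leq i < n$.
\item The assignment $x \mapsto \lambda_x$ extends to a map $a \mapsto \lambda_a$ from $A$ onto $\G(X) = \langle \lambda_x : x \in X \rangle \leq \Sym_X$. Each $\lambda_a$ induces an automorphism of $A$, and $\lambda_{a + \lambda_a(b)} = \lambda_a\lambda_b$ for $a,b \in A$.
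\end{enumerate}
\end{pro}

In particular, $\lambda_{y_1}\cdots\lambda_{y_n} = \lambda_{x_1 + \ldots + x_n}$ if $(x_1,\ldots,x_n) = J_n(y_1,\ldots,y_n)$.

\begin{defn}
A solution $X$ is \emph{indecomposable} if the $\lambda_x,\tau_x$ generate a transitive group on $X$. It is \emph{irretractable} if the map $x \mapsto (\lambda_x,\tau_x)$ is injective, and \emph{retractable} otherwise.
\end{defn}

For involutive solutions, these are the usual notions of \cite{ESS}.

By Proposition~\ref{pro:standard}, $\tau$ extends to a right action of $A$ on $X$, and $-a + x + a = \tau_a(x)$ holds in $A$. Therefore, $Z = \{ a \in A : \tau_a = \id \}$ is a central subgroup of $A$ that is invariant under $\G(X)$. We put $S = \{ c \in Z : \lambda_c = \id \}$.

\begin{lem} \label{lem:socle}
The set $S$ is a $\G(X)$-invariant subgroup of finite index in $Z$. For $a \in A$ and $c \in Z$, we have $\lambda_{a+c} = \lambda_a$ if and only if $c \in S$.
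\end{lem}

\begin{proof}
As $\lambda_{a+c} = \lambda_a\lambda_{\lambda_a^{-1}(c)}$, we have $\lambda_{a+c} = \lambda_a$ if and only if $\lambda_a^{-1}(c) \in S$. If $c \in S$, then $\lambda_{a+c} = \lambda_{c + \lambda_c(a)} = \lambda_a$. Hence $S$ is invariant under $\G(X)$, and the second statement follows. It shows that $S$ is a subgroup whose cosets in $Z$ are the fibers of the map $\lambda: Z \to \Sym_X$.
\end{proof}

\begin{convention*}
We identify permutations of $X^n$ with permutation matrices on $V^{\otimes n}$, and functions on $X$ with diagonal matrices. A subgroup of $\GL(V)$ acts on $\End(V)^{\otimes n}$ by simultaneous conjugation in all factors. For $F \in \End(V)^{\otimes 2}$, we write $F_{ij}$ for $F$ placed in the factors $i,j$.
\end{convention*}

An invertible $F$ gives a linear solution $PF$ if and only if it satisfies the \emph{quantum Yang--Baxter equation}
\begin{equation} \label{eq:QYBE}
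F_{12}F_{13}F_{23} = F_{23}F_{13}F_{12}. \tag{QYBE}
\end{equation}
A \emph{classical $r$-matrix} is a solution $u$ to
\begin{equation} \label{eq:CYBE}
[u_{12},u_{13}] + [u_{12},u_{23}] + [u_{13},u_{23}] = 0. \tag{CYBE}
\end{equation}
The two equations are related by the following theorem of Etingof and Kazhdan \cite{EK1,EK2}, which we use in the form given by Enriquez and Etingof.

\begin{thm}[{\cite[\S 3]{EE}}] \label{thm:EK}
For each finite-dimensional unital $\C$-algebra $B$, there is a bijection
\[
u \mapsto Q(u) = 1 + hu + O(h^2)
\]
from the solutions to \eqref{eq:CYBE} in $(B \otimes B)[[h]]$ onto the solutions to \eqref{eq:QYBE} in $1 + h(B \otimes B)[[h]]$. It is given by a universal formula. In particular, it commutes with all homomorphisms $B[[h]] \to B'[[h]]$ of unital $\C[[h]]$-algebras.
\end{thm}

For $u = \sum_i a_i \otimes b_i$, we write $\mu(u) = \sum_i [a_i,b_i]$. We will need one consequence of the Belavin--Drinfeld classification.

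\begin{lem} \label{lem:BD}
Let $\fs$ be a simple complex Lie algebra and let $u \in \fs \otimes \fs$ be a classical $r$-matrix such that $u + u_{21}$ is invariant and nonzero. Then $\mu(u)$ is a regular semisimple element of $\fs$.
\end{lem}

\begin{proof}
Use the invariant form on $\fs$ that is dual to $u + u_{21}$. By \cite{BD}, see also \cite{ES}, there are a Cartan subalgebra $\mathfrak{h}$, a system of positive roots and root vectors with $(e_{\alpha},e_{-\alpha}) = 1$ such that
\[
u = u_0 + \sum_{\alpha > 0} e_{-\alpha} \otimes e_{\alpha} + \sum_{\alpha \prec \beta} (e_{-\alpha} \otimes e_{\beta} - e_{\beta} \otimes e_{-\alpha}), \qquad u_0 \in \mathfrak{h} \otimes \mathfrak{h}.
\]
Here, $\alpha \prec \beta$ means that $\beta$ is the image of the positive root $\alpha$ under a positive power of a nilpotent partial isometry of the Dynkin diagram. In this case, $\beta - \alpha$ is nonzero and of height $0$, so $[e_{-\alpha},e_{\beta}] = 0$. Therefore, $\mu(u) = -\sum_{\alpha > 0}[e_{\alpha},e_{-\alpha}]$. Under the form, $-\mu(u)$ corresponds to the sum of the positive roots, which is regular.
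\end{proof}

\section{Deformations of biunitary solutions} \label{sec:biunitary}

\begin{convention*}
In this section, $V$ is a finite-dimensional Hilbert space and $C^n = \End(V^{\otimes n})$. The trace is normalized by $\tr(1) = 1$, and $C^n$ carries the inner product $\langle f,g \rangle = \tr(g^{\ast}f)$. The partial trace $\tr_1: C^{n+1} \to C^n$ is given by $\tr_1(a \otimes f) = \tr(a)f$.
\end{convention*}

\begin{defn}
A unitary linear solution $R$ is \emph{biunitary} if
\begin{equation} \label{eq:biunitary}
\tr_1\big(R^{-1}(1 \otimes a)R\big) = \tr(a)1 \qquad (a \in \End(V)).
\end{equation}
\end{defn}

This says that a partial transpose of $R$ is unitary as well. The condition also occurs in the work of Conti and Lechner \cite{CL}. Taking adjoints of the linear maps of $a$ on both sides, we see that \eqref{eq:biunitary} remains true when $R$ and $R^{-1}$ are interchanged. By linearity, it follows for $f \in C^n$, $n \geq 1$, that
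\begin{equation} \label{eq:trace_move}
\tr_1\big(R_1^{-1}(1 \otimes f)R_1\big) = 1 \otimes \tr_1(f) = \tr_1\big(R_1(1 \otimes f)R_1^{-1}\big).
\end{equation}

\begin{pro} \label{pro:biunitary}
The linear extension of a solution $X$ is biunitary.
\end{pro}

\begin{proof}
With $X$ as an orthonormal basis, $R$ is unitary. The $(y',y)$-entry of the left side of \eqref{eq:biunitary} is
\[
\frac{1}{|X|}\sum_{x \in X} \delta_{\lambda_x(y'),\lambda_x(y)} \cdot a_{\rho_{y'}(x),\rho_y(x)}.
\]
It vanishes for $y' \neq y$ as the $\lambda_x$ are injective, and it equals $\tr(a)$ for $y' = y$ as $\rho_y$ is bijective.
\end{proof}

For the rest of this section, $R$ is any biunitary solution. We recall Eisermann's complex \cite{Eisermann1}. For $1 \leq i \leq n+1$, consider the following operators on $V^{\otimes (n+1)}$:
\[
v_i = R_1R_2\cdots R_{i-1}, \qquad w_i = R_nR_{n-1}\cdots R_i.
\]
They move the $i$-th strand to the left end and to the right end, respectively. For $f \in C^n$, put
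\[
\partial_i^+f = w_i^{-1}(f \otimes 1)w_i, \qquad \partial_i^-f = v_i^{-1}(1 \otimes f)v_i, \qquad \partial_i = \partial_i^+ - \partial_i^-, \qquad d = \sum_{i=1}^{n+1}(-1)^{i-1}\partial_i.
\]
The maps $\partial_i^{\pm}: C^n \to C^{n+1}$ are isometric algebra homomorphisms. They satisfy
\begin{equation} \label{eq:cubical}
\partial_i^{\varepsilon}\partial_j^{\delta} = \partial_{j+1}^{\delta}\partial_i^{\varepsilon} \qquad (i \leq j,\ \varepsilon,\delta \in \{+,-\}).
\end{equation}
To see this, recall that a positive braid in which any two strands cross at most once is determined by its permutation. Both sides of \eqref{eq:cubical} conjugate $f$, with two identity factors attached, by such a braid, which moves the strands $i$ and $j+1$ to the prescribed ends. For $\varepsilon \neq \delta$, the two braids have the same permutation. For $\varepsilon = \delta$, they differ by a crossing of the two attached strands, which commutes with $f$. It follows from \eqref{eq:cubical} that $d^2 = 0$.

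\begin{defn}[\cite{Eisermann1}]
An element $f \in C^n$ is \emph{entropic} if $\partial_if = 0$ for $1 \leq i \leq n+1$. The entropic elements form a subalgebra of $C^n$, which we denote by $E^n$.
\end{defn}

By \eqref{eq:cubical}, we have $\partial_i^{\pm}(E^n) \subseteq E^{n+1}$. We can now state the first main result of this section.

\begin{thm} \label{thm:cohomology}
Let $R$ be biunitary. Then each cohomology class of $(C^{\bullet},d)$ has a unique entropic representative, that is,
\[
\ker(d: C^n \to C^{n+1}) = E^n \oplus dC^{n-1} \qquad (n \geq 1).
\]
\end{thm}

We will impose the conditions $\partial_kf = 0$ one at a time, as Eisermann does for racks in \cite{Eisermann2}. Our homotopies are partial traces, which play the role of the averaging arguments of Etingof and Gra\~na \cite{EGrana} and Eisermann \cite{Eisermann1}. For $k \geq 1$, define $\kappa_k: C^n \to C^{n-1}$ by
\[
\kappa_kf = \tr_1(v_kfv_k^{-1}) \quad (n \geq k), \qquad \kappa_kf = 0 \quad (n < k).
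\]
For $n \geq k$, this is the adjoint of $\partial_k^-$, and $\kappa_k\partial_k^- = \id$.

\begin{lem} \label{lem:traces}
Let $f \in C^n$, $1 \leq k \leq n$ and $\varepsilon \in \{+,-\}$. Then
\begin{align}
\kappa_k\partial_j^{\varepsilon}f & = \partial_{j-1}^{\varepsilon}\kappa_kf \qquad (k < j \leq n+1), \label{eq:trace_right} \\
\kappa_{k+1}\partial_i^{\varepsilon}f & = \partial_i^{\varepsilon}\kappa_kf \qquad (1 \leq i \leq k). \label{eq:trace_left}
\end{align}
\end{lem}

\begin{proof}
Put $f' = v_kfv_k^{-1} \in C^n$, so that $\kappa_kf = \tr_1(f')$. On $V^{\otimes(n+1)}$, the following identities hold for $i \leq k < j$:
\[
v_kw_j = w_jv_k, \qquad v_jv_k = (1 \otimes v_k)v_j, \qquad v_kw_i = w_{i+1}v_{k+1}, \qquad v_j = R_1(1 \otimes v_{j-1}).
\]
The first and the last one are clear. The second follows from $v_jR_m = R_{m+1}v_j$ for $m \leq j-2$. In the third, both sides move strand $i$ to the right end and strand $k+1$ to the left end, and any two strands cross at most once. Using these identities, the second one also with $(k+1,i)$ in place of $(j,k)$, we obtain
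\begin{align*}
v_k(\partial_j^+f)v_k^{-1} & = w_j^{-1}(f' \otimes 1)w_j, \\
v_k(\partial_j^-f)v_k^{-1} & = (1 \otimes v_{j-1})^{-1}\,R_1^{-1}(1 \otimes f')R_1\,(1 \otimes v_{j-1}), \\
v_{k+1}(\partial_i^+f)v_{k+1}^{-1} & = w_{i+1}^{-1}(f' \otimes 1)w_{i+1}, \\
v_{k+1}(\partial_i^-f)v_{k+1}^{-1} & = (1 \otimes v_i)^{-1}\,R_1(1 \otimes f')R_1^{-1}\,(1 \otimes v_i).
\end{align*}
On each right side, the two outer operators act trivially on the first tensor factor, so they can be taken out of $\tr_1$. Applying $\tr_1$, and using \eqref{eq:trace_move} in the second and the fourth line, we get the four claimed identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
For $k \geq 0$, put
\[
C_k^n = \{ f \in C^n : \partial_if = 0 \textnormal{ for } 1 \leq i \leq \min(k,n+1) \}.
\]
If $f \in C_k^n$, then $df = \sum_{j > k}(-1)^{j-1}\partial_jf$, and $\partial_i\partial_jf = \partial_{j+1}\partial_if = 0$ for $i \leq k < j$. So, each $C_k^{\bullet}$ is a subcomplex of $C_0^{\bullet} = C^{\bullet}$. For $k \geq n+1$, the $n$-th cohomology of $C_k^{\bullet}$ is $E^n$, because $C_k^{n-1} = E^{n-1}$, $C_k^n = E^n$, and $d$ vanishes on entropic elements. It is therefore sufficient to prove that each inclusion $C_k^{\bullet} \subseteq C_{k-1}^{\bullet}$ induces an isomorphism in cohomology.

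By \eqref{eq:trace_left}, $\kappa_k$ maps $C_{k-1}^{\bullet}$ into itself. Thus,
\[
\Theta = (-1)^{k-1}(\kappa_kd + d\kappa_k)
\]
is a null-homotopic endomorphism of the complex $C_{k-1}^{\bullet}$. In degrees $n < k-1$, we have $\Theta = 0$ and $C_k^n = C_{k-1}^n$. Now let $n \geq k-1$ and $f \in C_{k-1}^n$. By \eqref{eq:trace_right}, the terms of $\kappa_kdf$ with $j > k$ cancel against $d\kappa_kf$. If $n = k-1$, there are no such terms and $\kappa_kf = 0$. We are left with
\[
\Theta f = \kappa_k\partial_kf = Mf - f, \qquad \textnormal{where } M = \kappa_k\partial_k^+ = (\partial_k^-)^{\ast}\partial_k^+.
\]
As the maps $\partial_k^{\pm}$ are isometries,
\[
\|\partial_kf\|^2 = 2\|f\|^2 - 2\operatorname{Re}\langle Mf,f \rangle = -2\operatorname{Re}\langle \Theta f,f \rangle.
\]
It follows that $\ker\Theta = C_k^{\bullet}$. Furthermore, $\|M\| \leq 1$, so the powers of $M$ are bounded and $M$ has no nontrivial Jordan block for the eigenvalue $1$. This gives a direct sum of complexes
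\[
C_{k-1}^{\bullet} = C_k^{\bullet} \oplus \im\Theta.
\]
The map $\Theta$ is invertible on the second summand and induces zero in cohomology. Hence the second summand is acyclic.
\end{proof}

We now pass from cocycles to actual deformations.

\begin{thm} \label{thm:normal_form}
Let $R$ be biunitary.
\begin{enumerate}
\item Let $\mathcal{U}$ be a neighbourhood of $1$ in $E^2$. Then each linear solution sufficiently close to $R$ is conjugate to some $RF$ with $F \in \mathcal{U}$.
\item Each formal deformation of $R$ is equivalent to some $RF$ with $F \in 1 + hE^2[[h]]$.
\item If $g \in 1 + hC^1[[h]]$ conjugates $RF$ into $RF'$, where $F,F' \in 1 + hE^2[[h]]$, then $g \in E^1[[h]]$. Conversely, each $g \in 1 + hE^1[[h]]$ conjugates $RF$ into $R(g \otimes g)^{-1}F(g \otimes g)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F \in C^2$. Moving the factors $R_1,R_2$ to the left in \eqref{eq:YBE} for $RF$, we see that this equation is equivalent to the vanishing of
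\begin{equation} \label{eq:Psi}
\Psi(F) = (\partial_1^+F)(\partial_2^-F)(\partial_3^+F) - (\partial_3^-F)(\partial_2^+F)(\partial_1^-F).
\end{equation}
The derivative of $\Psi$ at $1$ is $d$, and $\Psi(E^2) \subseteq E^3$. Furthermore, $(g \otimes g)^{-1}RF(g \otimes g) = RF^g$ with
\begin{equation} \label{eq:gauge}
F^g = \big((\partial_1^+g)(\partial_2^-g)\big)^{-1}\,F\,(\partial_2^+g)(\partial_1^-g).
\end{equation}
Note that $dC^0 = 0$. By Theorem~\ref{thm:cohomology}, we can choose subspaces $L^1,L^2$ with
\[
C^1 = E^1 \oplus L^1, \qquad C^2 = E^2 \oplus dL^1 \oplus L^2,
\]
such that $d$ is injective on $L^1$ and on $L^2$. The map
\[
L^1 \times E^2 \times L^2 \to C^2; \quad (a,e,l) \mapsto (1+e+l)^{1+a},
\]
in the notation of \eqref{eq:gauge}, has the derivative $(a,e,l) \mapsto e + l - da$ at $0$. So, it has an analytic inverse near $1$. Therefore, each linear solution near $R$ is conjugate to some $R(1+e+l)$ with $e,l$ small. Substituting into the Taylor series of the inverse, we also see that each formal deformation is equivalent to some $R(1+e+l)$ with $e \in hE^2[[h]]$ and $l \in hL^2[[h]]$.

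We claim that $l = 0$ in both cases. Let $\pi: C^3 \to C^3/E^3$ be the projection. As $\pi\Psi(1+e) = 0$, the equation $\Psi(1+e+l) = 0$ gives
\[
\pi(dl) = -\pi\big(\Psi(1+e+l) - \Psi(1+e) - dl\big).
\]
The right side is a sum of multilinear terms of degree $2$ or $3$ in $e,l$, each of which contains $l$. On the other hand, $E^3 \cap dC^2 = 0$ by Theorem~\ref{thm:cohomology}, so $\pi d$ is injective on $L^2$. In the analytic case, we conclude that $\|l\| \leq c(\|e\| + \|l\|)\|l\|$ for a constant $c$, which forces $l = 0$ when $e,l$ are small. In the formal case, $l \neq 0$ would make the right side vanish to a higher order in $h$ than the left side. This proves (1) and (2).

For (3), write $g = e + l$ with $e \in 1 + hE^1[[h]]$ and $l \in hL^1[[h]]$. Suppose that $l$ has a nonzero leading term $h^kl_k$. Reading the equation
\[
(\partial_1^+g)(\partial_2^-g)F' = F(\partial_2^+g)(\partial_1^-g)
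\]
modulo $E^2[[h]]$ and modulo $h^{k+1}$, we get $dl_k \in E^2$. This implies $l_k = 0$, a contradiction. The converse follows from \eqref{eq:gauge}, as $(\partial_1^+g)(\partial_2^-g) = (\partial_1^-g)(\partial_2^+g) = g \otimes g$ for entropic $g$.
\end{proof}

\section{Classification of the deformations of set-theoretic solutions} \label{sec:classification}

Let $X$ be a solution. The goal of this section is to describe the algebras $E^n$ in terms of a finite group and to prove Theorem A.

We write $x \equiv x'$ if $\tau_x = \tau_{x'}$. In this case, $x' - x \in Z$. The relation $\equiv$ is preserved by all $\lambda_z$ and $\tau_z$.

\begin{defn} \label{def:BH}
Let $\cN \subseteq \End(V)$ be the algebra generated by the $\tau_z$ ($z \in X$) and the diagonal projections onto the spans of the $\equiv$-classes. We define $\cB$ as the centralizer of $\cN$ in $\End(V)$.

Let $m = 2|Z/S|$, and let $D$ be the group of all functions $\chi$ from $X$ to the $m$-th roots of unity for which there is a character $\chi_0$ of $Z/S$ with
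\begin{equation} \label{eq:chi}
\chi(x') = \chi_0(x'-x)\chi(x) \qquad \textnormal{whenever } x \equiv x'.
\end{equation}
We define $\cH \leq \GL(V)$ as the group generated by $D$ and all $\lambda_z,\tau_z$ ($z \in X$).
\end{defn}

Every character $\chi_0$ occurs in \eqref{eq:chi}, as the value of $\chi$ can be prescribed at one point of each class. The group $\cH$ is finite since it consists of monomial matrices whose nonzero entries are $m$-th roots of unity.

Furthermore, $\cH$ normalizes $\cN$ and hence $\cB$. For $\lambda_z$ and $\tau_z$, this follows from Proposition~\ref{pro:standard}. For $\chi \in D$, note that $x \equiv x'$ implies $\tau_z(x') - \tau_z(x) = -z + (x'-x) + z = x'-x$. So, the function $x \mapsto \chi(\tau_z(x))/\chi(x)$ is constant on classes, and $\chi\tau_z\chi^{-1} \in \cN$.

\begin{rem}
If $X$ is involutive, then $\cB = \End(V)$, $Z = A$, and $A/S$ is the additive group of the brace $\G(X)$. This gives the description of $\cH$ in the introduction. Up to scalars, $\cH$ is then the image of the semidirect product that Etingof and Gelaki \cite{EG} twist in order to obtain triangular Hopf algebras.
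\end{rem}

\begin{pro} \label{pro:entropic}
Let $f \in C^n$ and put $\tilde{f} = J_nfJ_n^{-1}$. Then $f$ is entropic if and only if $\tilde{f} \in (\cB^{\otimes n})^{\cH}$. In this case, $J_{n+1}(\partial_i^{\pm}f)J_{n+1}^{-1}$ is obtained from $\tilde{f}$ by inserting the factor $1$ at position $i$.
\end{pro}

\begin{proof}
For a word $\bx = (x_1,\ldots,x_n)$, put $\lambda_{\bx} = \lambda_{x_1 + \ldots + x_n}$ and $\tau_{\bx} = \tau_{x_n}\cdots\tau_{x_1}$. Permutations of $X$ act on words letter by letter. If $\bx = J_n(\by)$, then
\[
J_{n+1}(\by,z) = (\bx,\lambda_{\bx}(z)), \qquad J_{n+1}(z,\by) = (z,\lambda_z(\bx)).
\]
Fix $i$, and split each word of length $n$ as $\bx = (\ba,\bb)$, where $\ba$ has length $i-1$. After conjugation by $J_{n+1}$, each $R_j$ becomes $s_j$, so that $w_i$ and $v_i$ become the maps
\[
(\ba,z,\bb) \mapsto (\ba,\bb,\tau_{\bb}(z)) \qquad \textnormal{and} \qquad (\ba,z,\bb) \mapsto (z,\tau_z(\ba),\bb).
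\]
Therefore, $\partial_i^+f$ and $\partial_i^-f$ become
\begin{align}
(\ba,z,\bb) & \mapsto \sum_{\bx' = (\ba',\bb')} \tilde{f}_{\bx',\bx} \cdot \big(\ba',\ \tau_{\bb'}^{-1}\lambda_{\bx'}\lambda_{\bx}^{-1}\tau_{\bb}(z),\ \bb'\big), \label{eq:plus} \\
(\ba,z,\bb) & \mapsto \sum_{\bx' = (\ba',\bb')} (\gamma_{z,i}^{-1}\tilde{f}\gamma_{z,i})_{\bx',\bx} \cdot (\ba',z,\bb'), \label{eq:minus}
\end{align}
where $\gamma_{z,i} = (\lambda_z^{-1})^{\otimes n}\big(\tau_z^{\otimes(i-1)} \otimes 1^{\otimes(n-i+1)}\big)$.

Different words $\bx'$ contribute to different basis vectors in these sums. Hence \eqref{eq:plus} and \eqref{eq:minus} agree if and only if $\tilde{f}$ commutes with all $\gamma_{z,i}$, and $\tau_{\bb'}^{-1}\lambda_{\bx'}\lambda_{\bx}^{-1}\tau_{\bb} = \id$ whenever $\tilde{f}_{\bx',\bx} \neq 0$. Both maps are then equal to $\tilde{f}$ with $1$ inserted at position $i$. We now let $i$ run from $1$ to $n+1$ in the first condition, and from $n+1$ to $1$ in the second. This shows that $f$ is entropic if and only if the following hold:
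\begin{enumerate}
\item $\tilde{f}$ commutes with each $\lambda_z^{\otimes n}$, and with each $\tau_z$ acting on any single factor;
\item $\tilde{f}_{\bx',\bx} \neq 0$ implies that $x_j' \equiv x_j$ for all $j$;
\item $\tilde{f}_{\bx',\bx} \neq 0$ implies that $\lambda_{\bx'} = \lambda_{\bx}$.
\end{enumerate}
Conditions (1) and (2) say that $\tilde{f}$ lies in $\cB^{\otimes n}$ and is invariant under all $\lambda_z$ and $\tau_z$. Assume them, and let $\tilde{f}_{\bx',\bx} \neq 0$. The elements $x_j' - x_j$ are central in $A$, so that
\[
x_1' + \ldots + x_n' = x_1 + \ldots + x_n + c, \qquad \textnormal{where } c = \sum_j (x_j' - x_j) \in Z.
\]
By Lemma~\ref{lem:socle}, $\lambda_{\bx'} = \lambda_{\bx}$ if and only if $c \in S$. On the other hand, conjugation by $\chi \in D$ multiplies the entry $\tilde{f}_{\bx',\bx}$ by $\prod_j \chi(x_j')/\chi(x_j) = \chi_0(c)$. As all characters of $Z/S$ occur, (3) is equivalent to the invariance of $\tilde{f}$ under $D$.
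\end{proof}

For racks, this is the description of entropic maps in \cite{Eisermann1}. Recall that $R_F = RJ^{-1}FJ$ for $F \in (\cB \otimes \cB)^{\cH}$. The following theorem is the precise form of Theorem A.

\begin{thm} \label{thm:main}
Let $X$ be a solution.
\begin{enumerate}
\item For $F \in (\cB \otimes \cB)^{\cH}$, the operator $R_F$ satisfies \eqref{eq:YBE} if and only if $F$ satisfies \eqref{eq:QYBE}. The same holds over $\C[[h]]$.
\item Let $\mathcal{U}$ be a neighbourhood of $1$ in $(\cB \otimes \cB)^{\cH}$. Then each linear solution sufficiently close to $R$ is conjugate to some $R_F$ with $F \in \mathcal{U}$.
\item The map $u \mapsto R_{Q(u)}$ induces a bijection from the classical $r$-matrices in $(\cB \otimes \cB)^{\cH}[[h]]$, up to conjugation by $1 + h\cB^{\cH}[[h]]$, onto the equivalence classes of formal deformations of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{pro:entropic}, the elements $J^{-1}FJ$ make up $E^2$, and \eqref{eq:Psi} becomes
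\[
J_3\Psi(J^{-1}FJ)J_3^{-1} = F_{23}F_{13}F_{12} - F_{12}F_{13}F_{23}.
\]
This proves (1). Part (2) follows from Proposition~\ref{pro:biunitary} and Theorem~\ref{thm:normal_form}.

Furthermore, $E^1 = \cB^{\cH}$, and for $g \in E^1$, Proposition~\ref{pro:entropic} shows that $g \otimes g = (\partial_2^+g)(\partial_1^-g)$ commutes with $J$. By Theorem~\ref{thm:normal_form}, the equivalence classes of formal deformations therefore correspond to the solutions to \eqref{eq:QYBE} in $1 + h(\cB \otimes \cB)^{\cH}[[h]]$, up to conjugation by $1 + h\cB^{\cH}[[h]]$. Now apply Theorem~\ref{thm:EK} to $\cB$. Both $\cH$ and $1 + h\cB^{\cH}[[h]]$ act on $\cB[[h]]$ by algebra automorphisms, so the bijection $Q$ commutes with both actions. In particular, $Q(u)$ is $\cH$-invariant if and only if $u$ is. This proves (3).
\end{proof}

Reducing modulo $h^2$, we see that there is only one obstruction to extending an infinitesimal deformation.

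\begin{cor}
The second cohomology of $(C^{\bullet},d)$ is isomorphic to $(\cB \otimes \cB)^{\cH}$. A class $u$ is the first-order term of a formal deformation of $R$ if and only if $u$ satisfies \eqref{eq:CYBE}.
\end{cor}

We can also identify the resulting representations. For a linear solution $R'$ and $\beta \in \Br_n$, let $R'(\beta)$ be the operator by which $\beta$ acts on $V^{\otimes n}$.

\begin{cor} \label{cor:braids}
Let $F \in (\cB \otimes \cB)^{\cH}$ be an invertible solution to \eqref{eq:QYBE}. Then
\begin{equation} \label{eq:braids}
J_nR_F(\beta)J_n^{-1} = s(\beta)P(\beta)^{-1} \cdot (PF)(\beta) \qquad (\beta \in \Br_n).
\end{equation}
So, $J_n$ intertwines the representations defined by $R_F$ and by $PF$ on the subgroup of finite index where $s(\beta) = P(\beta)$. If $X$ is involutive, this subgroup is all of $\Br_n$.
\end{cor}

\begin{proof}
Attaching identity factors on the left and on the right are face maps $\partial_i^{\pm}$. Hence Proposition~\ref{pro:entropic} gives $J_n(R_F)_iJ_n^{-1} = s_iF_{i,i+1}$, which is \eqref{eq:braids} for the generators of $\Br_n$. The operator $Ps$ maps $x \otimes y$ to $\tau_y(x) \otimes y$ and lies in $\cN \otimes \cN$. Therefore, $s_i$ and $P_i$ act in the same way on $\cB^{\otimes n}$ by conjugation. As $P(\beta)^{-1}(PF)(\beta) \in \cB^{\otimes n}$, it follows that the right side of \eqref{eq:braids} is multiplicative in $\beta$.
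\end{proof}

\section{Deformations of irretractable solutions} \label{sec:irretractable}

In this section, we solve the invariant classical Yang--Baxter equation for indecomposable irretractable solutions.

Let $\cT$ be the set of all commutative semisimple unital subalgebras $T \subseteq \cB$ that are normalized by $\cH$. The primitive idempotents $p_1,\ldots,p_k$ of such a $T$ are permuted by $\cH$, so they define a system of imprimitivity, and
\[
(T \otimes T)^{\cH} = \Big\{ \sum_{i,j} q_{ij}\,p_i \otimes p_j \ : \ q_{\gamma(i)\gamma(j)} = q_{ij} \textnormal{ for all } \gamma \in \cH \Big\}.
\]
As $T$ is commutative, all these elements satisfy \eqref{eq:QYBE}. The following theorem, which contains Theorem B, says that there are no other solutions near $1$.

\begin{thm} \label{thm:irretractable}
Let $X$ be indecomposable and irretractable. Then $\cT$ is finite, and the following hold.
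\begin{enumerate}
\item Each formal deformation of $R$ is equivalent to some $R_F$ with $F \in 1 + h(T \otimes T)^{\cH}[[h]]$ and $T \in \cT$.
\item Each linear solution sufficiently close to $R$ is conjugate to some $R_F$ with $F \in (T \otimes T)^{\cH}$ close to $1$ and $T \in \cT$.
\item For $T \in \cT$ and invertible $F \in (T \otimes T)^{\cH}$, the group $R_F(\Br_n)$ is virtually abelian and consists of diagonalizable operators.
\end{enumerate}
\end{thm}

We need two lemmas for the proof.

\begin{lem} \label{lem:irreducible}
If $X$ is indecomposable and irretractable, then $\cH$ acts irreducibly on $V$.
\end{lem}

\begin{proof}
Let $x \neq x'$. If $x \not\equiv x'$, then $D$ contains a function with values $\pm 1$ that is constant on classes and separates $x$ from $x'$. If $x \equiv x'$, then $\lambda_x \neq \lambda_{x'}$, so $x' - x \notin S$ by Lemma~\ref{lem:socle}, and again some $\chi \in D$ separates $x$ from $x'$. Hence each $D$-invariant subspace is spanned by a subset of $X$. The claim now follows from transitivity.
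\end{proof}

For $u \in \End(W) \otimes \End(W)$, we call the elements $(\id \otimes \xi)(u)$ and $(\xi \otimes \id)(u)$, where $\xi$ is a linear form, the left and right \emph{legs} of $u$.

\begin{lem} \label{lem:abelian}
Let $W$ be a finite-dimensional complex vector space and let $H \leq \GL(W)$ be an irreducible group. Then the legs of an $H$-invariant classical $r$-matrix $u \in \End(W) \otimes \End(W)$ are diagonalizable and commute with each other.
\end{lem}

\begin{proof}
First, let $\mathfrak{a} \subseteq \mathfrak{gl}(W)$ be any Lie subalgebra normalized by $H$. The socle of the $\mathfrak{a}$-module $W$ is $H$-invariant, so it equals $W$. Thus, $\mathfrak{a}$ acts completely reducibly. By \cite[Chapter III, \S 7]{Jacobson}, $\mathfrak{a}$ is then the direct sum of a semisimple ideal and its center, and the central elements are diagonalizable.

Let $\fg_+$ and $\fg_-$ be the spaces of left and right legs, and write $u = \sum_i a_i \otimes b_i$ with bases $(a_i)$ of $\fg_+$ and $(b_i)$ of $\fg_-$. Then \eqref{eq:CYBE} reads
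\[
\sum_{i,j} \big( [a_i,a_j] \otimes b_i \otimes b_j + a_i \otimes [b_i,a_j] \otimes b_j + a_i \otimes a_j \otimes [b_i,b_j] \big) = 0.
\]
Applying linear forms to two of the three factors, we see that $\fg_+$, $\fg_-$ and $\fg = \fg_+ + \fg_-$ are Lie algebras. Put $t = u + u_{21}$. Adding \eqref{eq:CYBE} to its image under the transposition $(1\,2)$, respectively $(2\,3)$, gives $[t_{12},u_{13} + u_{23}] = 0$ and $[u_{12} + u_{13},t_{23}] = 0$. So, $t$ is $\fg$-invariant.

As $H$ normalizes $\fg$, we have $\fg = \fs_1 \oplus \ldots \oplus \fs_k \oplus \fz$ with simple ideals $\fs_i$ and center $\fz$. By invariance, $t = t_1 + \ldots + t_k + t_{\fz}$ with invariant tensors $t_i \in \fs_i \otimes \fs_i$ and $t_{\fz} \in \fz \otimes \fz$. The element $\mu(u)$ commutes with $H$ and has trace zero, so $\mu(u) = 0$ by Schur's lemma. The projection of $u$ to $\fs_i \otimes \fs_i$ is therefore a classical $r$-matrix $u_i$ with $\mu(u_i) = 0$ and $u_i + (u_i)_{21} = t_i$. Lemma~\ref{lem:BD} implies that $t_i = 0$. Hence $t \in \fz \otimes \fz$.

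It follows that $\varphi = u - t/2$ is a skew-symmetric $H$-invariant classical $r$-matrix. Its legs form a Lie algebra $\ff \subseteq \fg$ that is normalized by $H$, so $\ff' = [\ff,\ff]$ is semisimple and $\ff = \ff' \oplus Z(\ff)$. The tensor $\varphi$ is nondegenerate on $\ff$, and \eqref{eq:CYBE} says that its inverse is a $2$-cocycle $\omega$ of $\ff$, see \cite{ES}. The cocycle identity gives $\omega(\ff',Z(\ff)) = 0$, so $\omega$ is nondegenerate on $\ff'$. By Whitehead's lemma, there is an $x_0 \in \ff'$ such that $\omega(x,y) = (x_0,[x,y])$ for $x,y \in \ff'$, where $(-,-)$ is the Killing form. But then $\omega(x_0,\ff') = 0$, so $x_0 = 0$ and $\ff' = 0$.

We conclude that $\fg = \ff + \fz$ is abelian. So $\fg = \fz$, which consists of diagonalizable operators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irretractable}]
Let $K$ be an algebraic closure of $\C((h))$. As a field, $K$ is isomorphic to $\C$, so Lemma~\ref{lem:abelian} applies over $K$. By Lemma~\ref{lem:irreducible}, $V_K = K \otimes V$ is an irreducible $\cH$-module.

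Let $T' \subseteq K \otimes \cB$ be a commutative semisimple unital $K$-subalgebra normalized by $\cH$. By irreducibility, $\cH$ permutes its primitive idempotents $p_1,\ldots,p_k$ transitively. If $L$ is the stabilizer of $p_1$, then $V_K$ is induced from the $L$-module $p_1V_K$. This module is therefore irreducible, and
\[
\Hom_L(p_1V_K,V_K) \cong \End_{\cH}(V_K) = K.
\]
So, $p_1$ is the projection onto an isotypic component of $V_K$ as an $L$-module, and is given by a central idempotent of $\C[L]$. It follows that $T' = K \otimes T$ for some $T \in \cT$, and that there are only finitely many possibilities for $T$. In particular, $\cT$ is finite.

Now let $F \in 1 + h(\cB \otimes \cB)^{\cH}[[h]]$ satisfy \eqref{eq:QYBE}. Write $F = Q(u)$, and consider $u$ as an $\cH$-invariant classical $r$-matrix over $K$. By Lemma~\ref{lem:abelian}, its legs generate an algebra $T' = K \otimes T$ as above. Thus, $u \in (T \otimes T)[[h]]$. As $Q$ commutes with the inclusion $T \subseteq \cB$, we obtain
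\begin{equation} \label{eq:arc}
F \in (T \otimes T)^{\cH}[[h]] \quad \textnormal{for some } T \in \cT.
\end{equation}
Together with Theorem~\ref{thm:main}, this proves (1).

For (2), let $\mathcal{W}$ be the affine variety of solutions to \eqref{eq:QYBE} in $(\cB \otimes \cB)^{\cH}$, and let $\mathcal{W}_0$ be the union of the finitely many subspaces $(T \otimes T)^{\cH}$. Suppose that an irreducible component of $\mathcal{W}$ through $1$ is not contained in $\mathcal{W}_0$. Then it contains an irreducible curve through $1$ that is not contained in $\mathcal{W}_0$. Expanding this curve in a local parameter $h$ of its normalization, we obtain a power series that contradicts \eqref{eq:arc}. Hence $\mathcal{W}$ and $\mathcal{W}_0$ agree near $1$, and (2) follows from Theorem~\ref{thm:main}.

Finally, if $\beta$ is a pure braid with $s(\beta) = 1$, then $J_nR_F(\beta)J_n^{-1} = (PF)(\beta) \in T^{\otimes n}$ by Corollary~\ref{cor:braids}. These braids form a subgroup of finite index, and $T^{\otimes n}$ is commutative and semisimple. An invertible operator with a diagonalizable power is diagonalizable, so (3) follows.
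\end{proof}

For involutive solutions, irretractability is also necessary. It can therefore be read off from the linear solutions near $R$.

\begin{cor} \label{cor:dichotomy}
An indecomposable involutive solution $X$ is irretractable if and only if all linear solutions sufficiently close to $R$ are diagonalizable.
\end{cor}

\begin{proof}
One direction is contained in Theorem~\ref{thm:irretractable}. Suppose that $X$ is retractable. For $x \in X$, put $[x] = \{ y \in X : \lambda_y = \lambda_x \}$ and $e_x = \sum_{y \in [x]} y \in V$. Define $a_x \in \End(V)$ by
\[
a_x(y) = \begin{cases} \big(\delta_{x,y} - |[x]|^{-1}\big)e_x & y \in [x], \\ 0 & y \notin [x]. \end{cases}
\]
Then $a_xa_y = 0$ for all $x,y \in X$. The group $\G(X)$ permutes the classes $[x]$, so $\lambda_za_x\lambda_z^{-1} = a_{\lambda_z(x)}$. The elements of $D$ are constant on each class $[x]$, so they commute with $a_x$. Hence $u = \sum_x a_x \otimes a_x$ is $\cH$-invariant. It is nonzero because the $a_x$ are real matrices that do not all vanish. For each $c \in \C$, the element $F = 1 + cu$ satisfies \eqref{eq:QYBE}, and $R_F^2$ is similar to $(PF)^2 = 1 + 2cu$. As $u^2 = 0$, this is not diagonalizable for $c \neq 0$.
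\end{proof}

\section{Hecke deformations of involutive solutions} \label{sec:hecke}

Let $X$ be involutive. A \emph{Hecke deformation} of $X$ is a formal deformation $R'$ of $R$ such that $(R'-q)(R'+q^{-1}) = 0$ for $q = e^h$. For the flip on a space with basis $e_1,\ldots,e_k$, an example is the Drinfeld--Jimbo solution
\[
P_q(e_i \otimes e_j) = \begin{cases} q\,e_i \otimes e_i & i = j, \\ e_j \otimes e_i & i < j, \\ e_j \otimes e_i + (q-q^{-1})\,e_i \otimes e_j & i > j. \end{cases}
\]
It commutes with $g \otimes g$ for every diagonal matrix $g$. Recall from \cite{JPZ} that $X$ is \emph{$2$-reductive} if $\lambda_{\lambda_z(x)} = \lambda_x$ for all $x,z \in X$. We now prove Theorem C.

\begin{thm} \label{thm:hecke}
For an involutive solution $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has a Hecke deformation;
\item $\cH$ is abelian;
\item $X$ is $2$-reductive.
\end{enumerate}
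If $X$ is indecomposable, they hold if and only if $X$ is isomorphic to $\Z_n$ with $\lambda_x(y) = y + 1$ for some $n$.
\end{thm}

\begin{proof}
We may assume that $|X| \geq 2$. Note that $JR_FJ^{-1} = PF$, as $s = P$.

Assume (1). By Theorem~\ref{thm:main}, there is a Hecke deformation of the form $R_F$ with $F = 1 + hu + O(h^2)$, where $u \in \End(V) \otimes \End(V)$ is an $\cH$-invariant classical $r$-matrix. The Hecke relation reads $F_{21}F = 1 + (q-q^{-1})PF$, and its first-order term is $u + u_{21} = 2P$. The projection $\mathfrak{gl}(V) \to \mathfrak{sl}(V)$ along the scalars maps $u$ to a classical $r$-matrix $\bar{u}$ with $\bar{u} + \bar{u}_{21} = 2(P - |X|^{-1})$, which is invariant and nonzero. By Lemma~\ref{lem:BD}, the matrix $\mu(u) = \mu(\bar{u})$ has $|X|$ distinct eigenvalues. It commutes with $\cH$, so $\cH$ is abelian.

Assume (2). Choose a basis of $V$ in which $\cH$ is diagonal, and form $P_q$ in this basis. Then $F = PP_q$ is $\cH$-invariant, and $R_F = J^{-1}P_qJ$ is a Hecke deformation by Theorem~\ref{thm:main}.

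Next, $\lambda_z$ commutes with $D$ if and only if $\chi_0(\lambda_z(x) - x) = 1$ for all $x \in X$ and all characters $\chi_0$ of $A/S$. By Lemma~\ref{lem:socle}, this means that $\lambda_{\lambda_z(x)} = \lambda_x$ for all $x$. So, (2) implies (3). Conversely, if (3) holds, then $\G(X)$ commutes with $D$, and
\[
\lambda_x\lambda_y = \lambda_x\lambda_{\lambda_x^{-1}(y)} = \lambda_{x+y} = \lambda_{y+x} = \lambda_y\lambda_x.
\]
Thus, $\cH$ is abelian.

If $X$ is indecomposable, (3) says that all $\lambda_x$ are equal to one permutation, which must be a full cycle.
\end{proof}

\begin{rem}
Representations of Hecke algebras may still occur on proper subspaces. Let $Y = X \times_{\Gamma} U$ be a \emph{parallel extension} in the sense of \cite{Dietzel}, where $U$ is a nontrivial finite abelian group. Then $\lambda_{(x,a)}$ does not depend on $a$, and it permutes the fibers $\{y\} \times U$ by translations in $U$. Equip the span $V_y$ of each fiber with the basis of characters of $U$, ordered in a fixed way. The group $\cH$ of $Y$ permutes the spaces $V_y$ by matrices that are diagonal in these bases. Let $F$ act as $PP_q$ on each $V_y \otimes V_y$ and as the identity on $V_y \otimes V_{y'}$ for $y \neq y'$. Then $F$ is $\cH$-invariant and satisfies \eqref{eq:QYBE}. By Corollary~\ref{cor:braids}, the braid group representations of $R_F$ contain those of the Drinfeld--Jimbo solution of dimension $|U|$. Theorem~\ref{thm:irretractable} shows that nothing of this kind can happen for an indecomposable irretractable solution.
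\end{rem}

\section{A comment on diagonal deformations}

Let $X$ be an involutive solution. The diagonal matrices form a subcomplex of $(C^{\bullet},d)$, which is the complex of \cite{CES}. Let $\Delta$ be the map that erases all off-diagonal entries. As $R$ is a permutation matrix, $\Delta$ commutes with all $\partial_i^{\pm}$. By Proposition~\ref{pro:entropic}, the diagonal elements of $E^2$ correspond to the $\G(X)$-invariant functions on $X \times X$. This is the condition that defines parallel extensions in \cite{Dietzel}. So, the diagonal part of Theorem~\ref{thm:cohomology} in degree $2$ is a counterpart over $\C$ of Dietzel's result on equivariant cocycles.

If $e \in E^2$ is cohomologous to a diagonal cocycle $\varphi$, say $e = \varphi + da$, then
\[
e - \Delta(e) = d(a - \Delta(a)) \in E^2 \cap dC^1 = 0.
\]
Therefore, a formal deformation whose first-order term is entropic and not diagonal is not equivalent to a diagonal deformation.

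Eisermann \cite{Eisermann2} proved that all deformations of an irretractable rack are equivalent to diagonal ones. This fails for involutive solutions. Let $n \geq 2$, and let $j: \Z_n \to \Z_n$ take the value $1$ at $0$ and the value $0$ elsewhere. Following Ced\'o and Okni\'nski \cite{CO_simple}, consider the indecomposable irretractable involutive solution on $X = \Z_n \times \Z_n$ with
\[
\lambda_{(a,b)}(c,e) = (c+b,\ e - j(c+b-a)).
\]
The permutation $\theta(c,e) = (c,e+1)$ commutes with $\G(X)$. For $x = (a,b)$ and $y = (a',b')$, we calculate $\lambda_{x+y} = \lambda_x\lambda_{\lambda_x^{-1}(y)}$ as
\[
(c,e) \mapsto (c',\ e - j(c'-a) - j(c'-a')), \qquad \textnormal{where } c' = c + b + b' + j(a'-a).
\]
Here, $x+y$ is the sum in $A$. The result depends on $b,b'$ only through $b+b'$, so $\lambda_{\theta(x)+y} = \lambda_{x+\theta(y)}$. By Lemma~\ref{lem:socle}, the class of $\theta(x) - x$ in $A/S$ does not depend on $x$. Hence $\cH$ conjugates $\theta$ into scalar multiples of itself. It follows that $\C[\theta] \in \cT$, and that
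\[
RJ^{-1}\Big( \sum_{k \in \Z_n} c_k\,\theta^k \otimes \theta^{-k} \Big)J
\]
satisfies \eqref{eq:YBE} for arbitrary coefficients $c_k$. For the choice $F = 1 + h\,\theta \otimes \theta^{-1}$, the first-order term is not diagonal. So, these solutions have deformations that the cohomology theories of \cite{CES,LV} do not detect, and systems of imprimitivity other than the basis $X$ are really needed in Theorem~\ref{thm:irretractable}.

\end{document}
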